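# Universality of the depletion around a trap in interacting reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a lattice gas on $\mathbb Z^d$ whose particles hop, coalesce, give birth and evaporate, while a uniform source feeds the lattice and a trap removes particles at the origin. Mobilia solved the linear case of hopping and injection, and asked whether reacting systems such as $A+A\leftrightarrow A$ have the same profile in two and three dimensions. We prove that the stationary deficit of the concentration is asymptotic to $\mathcal A\,|x|^{-(d-1)/2}e^{-\xi(x)}$, where the norm $\xi$ does not depend on the trap. This holds for any trap strength, with no smallness condition on the reactions, in all dimensions when there is a source, and for $A+A\leftrightarrow A$ when $d\ge2$. The depletion spreads as a ballistic front of Gaussian shape. One-dimensional reversible coalescence is an exception: every imperfect trap multiplies the known exponential tail by $|x|^{-1/2}$.

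## 1. Introduction

The depletion of particles around a static trap is a basic example of the response of a nonequilibrium system to a local defect. It is well understood for independent random walkers [2]. Mobilia [1] added exclusion and a uniform source, and computed the resulting steady state. With $J$ the injection rate and $D$ the hopping rate, the deficit of the concentration decays exponentially in 1D, as $K_0(|x|\sqrt{J/D})$ in 2D for a weak source, and as $e^{-|x|\sqrt{J/D}}/|x|$ in a continuum treatment of 3D. The solution relies on a closed linear equation for the concentration.

That equation no longer closes when the particles react. The exact results known to us are then one-dimensional and use empty intervals. Ben-Avraham [3] found an exponential profile for $A+A\leftrightarrow A$ with a perfect trap. Mobile traps [4] and localized input [5] have also been treated. The intervals do not form a closed family when $d\ge2$, or when particles can cross an imperfect trap. The conclusion of [1] suggests that its results extend to a wider class of systems, and singles out $A+A\leftrightarrow A$ in 2D and 3D as an open case.

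Here we settle this question for the tail of the stationary profile. The law we obtain is of Ornstein–Zernike type. In equilibrium models such laws follow from a renewal decomposition and a *mass gap*, which is an exponential bound on the irreducible pieces [6]. For finite clusters of supercritical percolation the gap was established only recently [7]. We use this scheme for the dual process of the lattice gas [8]. Our proof of the gap follows the drift-and-minorization method for non-conservative semigroups [9]; see [10] for related ideas on the contact process. The step specific to our problem is a comparison, drawn from additivity, that holds uniformly up to the critical exponential tilt.

Section 2 defines the model and states the results. Section 3 sets up the duality and the renewal representation, and Section 4 proves the mass gap. Sections 5 and 6 treat the stationary and the time-dependent concentration. Section 7 deals with the one-dimensional exception, and Section 8 concludes. The Appendix contains a random walk estimate.

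## 2. The model and outline of the results

Each site of $\mathbb Z^d$ holds at most one particle. The dynamics is given in Table 1.

**Table 1.** The elementary processes. All but the last are homogeneous.

| Reaction | Rate | Process |
|---|---|---|
| $A\emptyset\leftrightarrow\emptyset A$ | $D$ | Hopping with exclusion |
| $A\emptyset\to\emptyset A,\ AA\to\emptyset A$ | $K$ | Jump to a given neighbour, with coalescence |
| $A\emptyset\to AA$ | $b$ | Birth onto a given neighbour |
| $A\to\emptyset$ | $\mu$ | Evaporation |
| $\emptyset\to A$ | $J$ | Uniform source |
| $A\to\emptyset$ at site $0$ | $\mathcal T$ | Trap |

The perfect trap, $\mathcal T=\infty$, keeps the origin vacant. We assume $D+K>0$ and consider three cases.

- **(I)** $d\ge1$, $J>0$, and either $K+\mu>0$ or $b=0$.
- **(II)** $d\ge2$, $J=\mu=0$, and $K,b>0$.
- **(III)** $d=1$, $J=\mu=D=0$, and $K,b>0$.

Case (I) contains the model of [1], which is $K=b=\mu=0$. Cases (II) and (III) are reversible coalescence, and for them we put $\theta=K/(K+b)$.

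If the sites are initially occupied independently with probability $\rho_0>0$, the system converges to a steady state that does not depend on $\rho_0$. Let $\rho$ be its concentration without the trap. In cases (II) and (III), $\rho=1-\theta$. Let $c_x(t)$ be the concentration with the trap, and put $\delta c_x(t)=\rho-c_x(t)$ and $\mathbf n=x/|x|$.

**Theorem 1 (stationary profile).** *In cases (I) and (II) there is a norm $\xi$, analytic away from $0$ and independent of $\mathcal T$, such that for every $\mathcal T\in(0,\infty]$*

$$
\delta c_x(\infty)=\mathcal A_{\mathcal T}(\mathbf n)\,\frac{e^{-\xi(x)}}{|x|^{(d-1)/2}}\,[1+o(1)],\qquad |x|\to\infty, \tag{1}
$$

*uniformly in the direction. The amplitude is strictly positive, analytic in $\mathbf n$ and nondecreasing in $\mathcal T$.*

The powers $|x|^0$, $|x|^{-1/2}$ and $|x|^{-1}$ in $d=1,2,3$ are those of the three formulas of [1].

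**Theorem 2 (depletion front).** *In cases (I) and (II), start from the trap-free steady state and switch on a trap with $0<\mathcal T<\infty$. There are positive functions $v(\mathbf n)$ and $\sigma(\mathbf n)$, independent of $\mathcal T$, such that for every real $w$*

$$
\frac{\delta c_x(t)}{\delta c_x(\infty)}\longrightarrow\int_{-\infty}^{w}\frac{e^{-z^2/2}}{\sqrt{2\pi}}\,dz
\quad\text{when}\quad t=\frac{|x|}{v(\mathbf n)}+w\,\sigma(\mathbf n)\sqrt{|x|},\quad |x|\to\infty. \tag{2}
$$

**Theorem 3 (the exception).** *In case (III), for every $0<\mathcal T<\infty$ there is a constant $a_{\mathcal T}\in(0,\infty)$ such that*

$$
\delta c_x(\infty)=a_{\mathcal T}\sqrt{\frac{b}{\pi(2K+b)}}\;\frac{\theta^{|x|}}{\sqrt{|x|}}\,[1+o(1)],\qquad |x|\to\infty. \tag{3}
$$

For the perfect trap one has instead $\delta c_x(\infty)=\rho\,\theta^{|x|}$, the lattice form of the result of [3]. Thus the one-dimensional agreement between [1] and [3] holds only at $\mathcal T=\infty$.

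Below, $C$ and $\kappa$ denote positive constants that depend only on $d$ and the rates, and may change from line to line.

## 3. General set-up

### 3.1 The dual process

For a finite set $X$, let $E_t(X)$ be the probability that all its sites are vacant at time $t$. Let $\partial X$ be the set of neighbouring pairs $(x,y)$ with $x\in X$ and $y\notin X$. We write $X-x$ and $X+y$ for deletion and addition of a site. The master equation gives

$$
\partial_tE_t(X)=\mathcal LE_t(X)+\mathcal T\,[E_t(X-0)-E_t(X)], \tag{4}
$$

where

$$
\begin{aligned}
\mathcal Lh(X)={}&\sum_{(x,y)\in\partial X}\Big\{D[h(X-x+y)-h(X)]+(K+b)[h(X+y)-h(X)]\\
&\qquad\qquad+K[h(X-x)-h(X)]\Big\}\\
&+\mu\sum_{x\in X}[h(X-x)-h(X)]-J|X|\,h(X).
\end{aligned}
$$

The operator $\mathcal L$ generates a process $X_t$ on finite sets, killed at rate $J|X_t|$. It is the usual additive dual [8], and is built from independent Poisson marks as follows.

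- An exchange mark (rate $D$) swaps the status of two neighbours.
- A copy mark (rate $K$) gives a site the status of a specified neighbour.
- A birth mark (rate $b$) adds a site if a specified neighbour is in the set.
- An evaporation mark deletes a site. In the *trapped dual*, trap marks also delete the origin.
- A source mark on a site of the set kills the process.

With common marks, the dual started from $X$ is the union of the duals started from its points, and it is killed as soon as one of them is. This property is called *additivity*.

For our initial states, $E_t(X)$ is the expectation of $(1-\rho_0)^{|X_t|}$ for the trapped dual, with killed paths contributing zero. In case (I) a nonempty set is killed at rate at least $J$. In cases (II) and (III), a set of bounded size empties with probability bounded below, so $|X_t|$ tends to $0$ or $\infty$. Therefore $E_t(X)$ converges to

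$$
E^{\mathcal T}(X)=\mathbb P_X(\text{the trapped dual reaches }\emptyset\text{ without being killed}).
$$

By coupling, $E^{\mathcal T}$ is nondecreasing in $\mathcal T$. In cases (II) and (III), $\theta^{|X_t|}$ is a martingale for the trap-free dual, so $E^0(X)=\theta^{|X|}$. We set

$$
u=E^{\mathcal T}-E^0\ge0,\qquad\text{so that}\qquad \delta c_x(\infty)=u(\{x\}).
$$

### 3.2 An a priori bound

Until Section 7 we are in case (I) or (II). In case (I) put $\gamma=1$ and $\omega=0$. In case (II) put

$$
\gamma=\sqrt\theta,\qquad \omega=(K+b)(1-\gamma)-K(\gamma^{-1}-1)=(\sqrt{K+b}-\sqrt K)^2>0.
$$

For $d\ge2$, some coordinate takes at least $|X|^{1/d}$ values on $X$. Each value gives a distinct line, in a second coordinate direction, that meets $X$. Hence

$$
|\partial X|\ge2|X|^{1/d}. \tag{5}
$$

We claim that

$$
E^{\mathcal T}(X)\le C\gamma^{|X|}. \tag{6}
$$

Only case (II) needs proof, and we may take $\mathcal T=\infty$. At most $2d$ boundary pairs involve the origin. The trapped generator applied to $\gamma^{|X|}$ is therefore at most $(C-\omega|\partial X|)\gamma^{|X|}$. By (5), $\gamma^{|X_t|}$ is a supermartingale until the size falls to some fixed value. Optional stopping gives (6).

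### 3.3 Renewal at singletons

The total jump rate of the trap-free dual, including killing, is

$$
q(X)=(D+2K+b)|\partial X|+(\mu+J)|X|.
$$

Let $P$ be the substochastic jump matrix on nonempty sets. Since $u(\emptyset)=0$, we have $\mathcal Lu=q(Pu-u)$. Define $g=u-Pu$. For finite $\mathcal T$, the stationary form of (4) gives

$$
g(X)=\frac{\mathcal T}{q(X)}\,[E^{\mathcal T}(X-0)-E^{\mathcal T}(X)]\ge0. \tag{7}
$$

For $\mathcal T=\infty$ we have $E^\infty(X)=E^\infty(X-0)$, and $g$ again vanishes unless $0\in X$. A jump changes the size by at most one, so (6) gives, for every $\mathcal T$,

$$
|g(X)|\le C\gamma^{|X|}\mathbf 1_{\{0\in X\}}. \tag{8}
$$

Moreover $P^ju\to0$. In case (I) each step is killed with probability at least $\kappa$. In case (II) the limit follows from (6), because the size tends to $0$ or $\infty$. Thus $u=\sum_{j\ge0}P^jg$.

Let $R(X,Y)=P(X,Y)\mathbf 1_{\{|Y|\ge2\}}$, and define

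$$
F(X,z)=\sum_{j\ge0}\sum_YR^j(X,Y)P(Y,\{z\}).
$$

This is the probability that the next singleton visited is $\{z\}$. Put

$$
f(z)=F(\{0\},z),\qquad U=\sum_{j\ge0}f^{*j},\qquad k(y)=\sum_{j\ge0}R^jg(\{y\}).
$$

The kernel $f$ is symmetric and does not depend on the trap. Decomposing each path at its last visit to a singleton gives

$$
\delta c_x(\infty)=\sum_yU(x-y)\,k(y). \tag{9}
$$

Absolute convergence is verified at the end of the next section.

## 4. The mass gap

Write $\hat f(\lambda)=\sum_zf(z)e^{\lambda\cdot z}$ for $\lambda\in\mathbb R^d$, and likewise for other functions. A singleton can be killed or deleted, so $\hat f(0)<1$. It can also move to any neighbour, either by exchange or by growing and then shrinking, so $f(\pm e_i)>0$. Therefore

$$
\Lambda=\{\lambda:\hat f(\lambda)\le1\}
$$

is bounded. By convexity, $\{\hat f<1\}$ is dense in $\Lambda$. Define

$$
W_\lambda(X)=\sum_{x\in X}e^{\lambda\cdot x},\qquad V_\lambda(X)=\gamma^{|X|}W_\lambda(X).
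$$

**Lemma 1.** *There are $C$ and $\alpha<1$ such that $R^jV_\lambda(\{0\})\le C\alpha^j$ for all $j\ge0$ and all $\lambda$ with $\hat f(\lambda)<1$.*

*Proof.* If $K=\mu=b=0$, the dual never leaves the singletons and there is nothing to prove. So assume $K+\mu>0$. We drop the index $\lambda$ and work on sets with at least two sites. All constants are uniform in $\lambda$.

*Step 1: large sets.* A new site $y$ adjacent to $x\in X$ has weight $e^{\lambda\cdot y}\le Ce^{\lambda\cdot x}$. The new sites therefore contribute at most $CV$ to $\mathcal LV$, while deletions decrease $W$. Accounting for the factor $\gamma^{|X|}$ and the killing, we obtain

$$
\mathcal LV\le(C-\omega|\partial X|-J|X|)\,V.
$$

In case (I), $q\le C|X|$. In case (II), $q$ is proportional to $|\partial X|$, which diverges with $|X|$ by (5). In both cases there is an integer $N\ge2$ such that $PV\le(1-\kappa)V$ whenever $|X|>N$. Since $PV\le CV$ always,

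$$
RV\le(1-\kappa)V+CW\mathbf 1_{\{|X|\le N\}}. \tag{10}
$$

*Step 2: additivity.* Let $G(X,y)$ be the expected time that the dual spends in the state $\{y\}$ before being killed. If the dual from $X$ is unkilled and equal to $\{y\}$, the same is true of the dual from at least one point of $X$. Hence

$$
G(X,y)\le\sum_{x\in X}G(\{x\},y).
$$

With $q_1=q(\{0\})$, the Markov property gives

$$
q_1G(X,y)=\sum_zF(X,z)U(y-z),\qquad q_1G(\{x\},y)=U(y-x).
$$

Multiply the inequality by $e^{\lambda\cdot y}$ and sum over $y$. The common factor $\hat U(\lambda)=[1-\hat f(\lambda)]^{-1}$ is finite and cancels. This leaves

$$
\phi(X):=\sum_zF(X,z)e^{\lambda\cdot z}\le W(X). \tag{11}
$$

For $|X|\le N$ it follows that $\phi\le\gamma^{-N}V$. A larger set must pass through size $N$ before it becomes a singleton, and $V$ is a supermartingale until then. Optional stopping gives $\phi\le\gamma^{-N}V$ for all $X$.

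*Step 3: small sets.* Let $r(X)=\sum_zP(X,\{z\})e^{\lambda\cdot z}$, so that $\phi=\sum_jR^jr$. Suppose $|X|\le N$, and choose $x\in X$ maximizing $\lambda\cdot x$.

We delete the other sites one at a time. At each stage, the lexicographically first or last site differs from $x$ and has a neighbour outside the set. It is deleted at the next jump with probability at least $(K+\mu)/q\ge\kappa$. Since $e^{\lambda\cdot x}\ge W(X)/N$, we get

$$
W\mathbf 1_{\{|X|\le N\}}\le C\sum_{i=0}^{N-2}R^ir.
$$

Apply $\sum_jR^j$ and use Step 2:

$$
\sum_{j\ge0}R^j\big(W\mathbf 1_{\{|X|\le N\}}\big)\le C\phi\le CV. \tag{12}
$$

*Step 4: conclusion.* Rewrite (10) as $\kappa V\le V-RV+CW\mathbf 1_{\{|X|\le N\}}$. Apply $R^j$, sum over $j$ and use (12). The terms $V-RV$ telescope, so $S=\sum_jR^jV$ satisfies $V\le S\le CV$. Then

$$
RS=S-V\le(1-1/C)\,S,
$$

and hence $R^jV\le C(1-1/C)^jV$. One further step from $\{0\}$ proves the lemma. $\square$

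After $j$ jumps from $\{0\}$, all sites of the dual lie within distance $j$ of the origin. Changing $\lambda$ by at most $\epsilon$ therefore multiplies $R^jV_\lambda(\{0\})$ by at most $e^{\epsilon j}$. After increasing $\alpha<1$, we obtain

$$
R^jV_\lambda(\{0\})\le C\alpha^j\quad\text{for all }\lambda\text{ in a neighbourhood of }\Lambda. \tag{13}
$$

Now $r\le CV_\lambda$. By (8) and translation invariance,

$$
\sum_y|k(y)|e^{-\lambda\cdot y}\le C\sum_jR^jV_\lambda(\{0\}).
$$

Since $\Lambda=-\Lambda$, the series $\hat f$ and $\hat k$ both converge absolutely, and are analytic, in a neighbourhood of $\Lambda$. This is the mass gap. Taking $\lambda=0$ also shows that the rearrangement leading to (9) converges absolutely.

## 5. Stationary concentration in the presence of the reactions and the trap

We now prove Theorem 1. By continuity, $\hat f=1$ on $\partial\Lambda$. Its Hessian is positive definite because $f(\pm e_i)>0$. Its gradient does not vanish on $\partial\Lambda$ because $\hat f(0)<1$. Thus $\Lambda$ is a symmetric, strictly convex body with analytic boundary. Define

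$$
\xi(x)=\max_{\lambda\in\Lambda}\lambda\cdot x. \tag{14}
$$

The maximizer $\lambda=\lambda(\mathbf n)$ is unique, is analytic in $\mathbf n$ by the implicit function theorem, and equals $\nabla\xi(x)$. Put $m=\nabla\hat f(\lambda)$ and $Q=\nabla^2\hat f(\lambda)$.

The tilted kernel $p(z)=f(z)e^{\lambda\cdot z}$ is a probability distribution. Its mean $m$ is a positive multiple of $\mathbf n$, and by (13) it has an exponential moment uniformly in $\mathbf n$. Since $U(x)=e^{-\xi(x)}\sum_jp^{*j}(x)$, the Appendix gives

$$
U(x)=\frac{|m|^{(d-3)/2}}{\sqrt{(2\pi)^{d-1}\det Q\;\,\mathbf n\cdot Q^{-1}\mathbf n}}\;\frac{e^{-\xi(x)}}{|x|^{(d-1)/2}}\,[1+o(1)]. \tag{15}
$$

For fixed $y$, it follows that $U(x-y)/U(x)-e^{\lambda\cdot y}\to0$ uniformly in the direction. Also $\xi(x-y)\ge\lambda\cdot(x-y)$, so for large $|x|$

$$
U(x-y)/U(x)\le C(1+|y|)^{(d-1)/2}e^{\lambda\cdot y}.
$$

The mass gap allows dominated convergence in (9). This proves (1), with

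$$
\mathcal A_{\mathcal T}(\mathbf n)=\frac{|m|^{(d-3)/2}\;\hat k(\lambda(\mathbf n))}{\sqrt{(2\pi)^{d-1}\det Q\;\,\mathbf n\cdot Q^{-1}\mathbf n}}. \tag{16}
$$

It remains to check positivity. For finite $\mathcal T$, (7) gives $k\ge0$ and $k(0)\ge\mathcal Tc_0(\infty)/q_1$. Here $c_0(\infty)>0$. In case (I), the dual from $\{0\}$ can be killed. In case (II), it can grow to a size at which the bound (6) is less than one.

Finally, $\delta c_x(\infty)$ is nondecreasing in $\mathcal T$ and $\xi$ does not depend on $\mathcal T$. The amplitude is therefore nondecreasing, and so it is positive at $\mathcal T=\infty$ too. $\square$

**The linear model.** For $K=b=\mu=0$,

$$
\Lambda=\Big\{\lambda:\ 2D\sum_i(\cosh\lambda_i-1)\le J\Big\}.
$$

In 1D, (16) becomes $\mathcal Tc_0(\infty)/\sqrt{J(J+4D)}$, in agreement with [1]. For $d\ge2$ the norm is anisotropic, and the isotropic rate $\sqrt{J/D}$ of [1] is its weak-source approximation.

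**Annihilation.** For $b=0$ and $J>0$, a standard equivalence [11] extends Theorem 1 to $A+A\to\emptyset$. Fix $\beta\in[\tfrac12,1]$ and let the source deposit particles on every site at rate $\beta J$. Suppose a particle that arrives on an occupied site, by deposition or by a $K$-jump, annihilates with the occupant with probability $1/\beta-1$ and merges with it otherwise.

If $\eta_x$ is the occupation number, the averages of $\prod_{x\in X}(1-\eta_x/\beta)$ then satisfy (4). All stationary concentrations are thus multiplied by $\beta$. Pure annihilation is $\beta=\tfrac12$.

## 6. Time-dependent concentration after the trap is switched on

We prove Theorem 2, so now $E_{t=0}=E^0$. Coupling gives $E_t\ge E^0$, and the Markov property then shows that $E_t$ increases with $t$. Its limit is $E^{\mathcal T}$. Hence $\delta c_x(t)/\delta c_x(\infty)$ is the distribution function of a random time $\tau_x$.

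For $s>0$, let $\tilde E_s=s\int_0^\infty e^{-st}E_t\,dt$ and $u_s=\tilde E_s-E^0$. Then $\mathbb E\,e^{-s\tau_x}=u_s(\{x\})/u(\{x\})$. Equation (4) becomes $u_s=P_su_s+g_s$, where

$$
P_s=\frac q{q+s}\,P,\qquad g_s(X)=\frac{\mathcal T}{q(X)+s}\,[\tilde E_s(X-0)-\tilde E_s(X)].
$$

The functions $g_s$ obey (8) uniformly in $s$, and they tend to $g$ as $s\downarrow0$. Formula (9) holds for $u_s$, with kernels $f_s$ and $k_s$ built from $P_s$ and $g_s$. If $Z$ and $H$ are the displacement and the duration of an excursion between singletons, then

$$
\hat f_s(\lambda)=\mathbb E\,[e^{\lambda\cdot Z-sH};\ \text{the excursion is completed}].
$$

For small $s$ of either sign, $q/(q+s)\le e^{C|s|}$. By (13), $\hat f_s(\lambda)$ is therefore jointly analytic near $\Lambda\times\{0\}$. Its Hessian in $(\lambda,s)$ is positive definite, because $Z$ takes all the values $\pm e_i$ and $H$ has a density given $Z$.

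Let $\lambda_s(\mathbf n)$ be the maximizer in (14) for $f_s$, and put $\xi_s=\lambda_s\cdot\mathbf n$. Differentiating $\hat f_s(\lambda_s)=1$ twice at $s=0$ gives

$$
|m|\,\xi'=-\partial_s\hat f>0,\qquad |m|\,\xi''=-\operatorname{Hess}\hat f\,[(\lambda',1),(\lambda',1)]<0.
$$

We may thus define $v,\sigma>0$ by

$$
\xi_s=\xi(\mathbf n)+s/v-\sigma^2s^2/2+O(s^3).
$$

All estimates of Section 5 are uniform for small $s\ge0$, and $\hat k_s(\lambda_s)\to\hat k(\lambda)$ by dominated convergence. Consequently, as $|x|\to\infty$ and $s\downarrow0$,

$$
\mathbb E\,e^{-s\tau_x}=e^{-|x|[\xi_s-\xi(\mathbf n)]}\,[1+o(1)].
$$

Taking $s=z/(\sigma\sqrt{|x|})$, we find for every $z>0$

$$
\mathbb E\exp\Big[-z\,\frac{\tau_x-|x|/v}{\sigma\sqrt{|x|}}\Big]\longrightarrow e^{z^2/2}.
$$

If moment generating functions converge on an open interval to that of a given law, then the distributions converge weakly to that law, even when the interval does not contain zero [12]. This proves (2). $\square$

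## 7. One-dimensional concentration in the absence of the source

In case (III) the boundary of an interval does not grow with its length, so Step 1 of Lemma 1 fails. We prove Theorem 3 directly, taking $x>0$ by symmetry.

### 7.1 The perfect trap

With a perfect trap, the dual started from an interval of positive sites remains an interval $I_t=[l_t,r_t]$. It dies when its length $w_t=r_t-l_t+1$ reaches zero. The two ends are independent walks that step outwards at rate $K+b$ and inwards at rate $K$, except that $l$ cannot step from $1$ to $0$. As in [3],

$$
E^\infty([l,r])=\theta^w+\rho\,w\,\theta^r. \tag{17}
$$

Indeed, the right side is harmonic for the free walks and takes equal values at $l=0$ and $l=1$. It is bounded, equals one at $w=0$, and vanishes as $w\to\infty$. Formula (17) gives $\delta c_x(\infty)=\rho\theta^x$.

We need two facts about the interval started from $\{1\}$. First, it survives with probability $\rho^2>0$, by (17). Second, it dies at a finite time later than $t$ with probability $O(e^{-\kappa t})$. For this to happen, there must be a time $s\ge t$ with $r_s\le bs/2$ or $l_s\ge bs/2$. Both events have exponentially small probability, since $r$ has drift $b$ and $l$ is a reflected walk with drift towards the origin.

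### 7.2 Empty intervals next to an imperfect trap

**Lemma 2.** *For $0<\mathcal T<\infty$, the numbers $a_n=\theta^{-n}E^{\mathcal T}([1,n])-1$ increase to a limit $a_{\mathcal T}\in(0,\infty)$.*

*Proof. Monotonicity.* Start from $\rho_0=\rho$ and put $h_t(X)=\theta^{-|X|}E_t(X)$, so that $h_0=1$. Conjugating $\mathcal L$ by $\theta^{|X|}$ interchanges the rates $K$ and $K+b$. The resulting spin system is attractive, so its semigroup preserves increasing functions.

Under the same conjugation, a trap mark acts as

$$
Mh(X)=\begin{cases}\theta^{-1}h(X-0),&0\in X,\\ h(X),&0\notin X.\end{cases}
$$

This map also preserves nonnegative increasing functions. Conditioning on the times of the trap marks shows that $h_t$ is increasing in $X$. Letting $t\to\infty$ gives $a_{n+1}\ge a_n$.

Also $a_1>0$. With positive probability the dual moves from $\{1\}$ to $\{0\}$ and is deleted by a trap mark, while the trap-free dual survives.

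*Boundedness.* We use a restart argument. Run the trapped dual $X_t$ and the perfect-trap dual $I_t$ from $[1,n]$ with the same marks. Then $I_t\subset X_t$, and $I$ depends only on marks that modify positive sites. Let $\ell$ be the total time during which $1\in I_t$.

An *attempt* begins when $1\in I_t$, no attempt is running, and a birth mark adds $0$ from $1$. It proceeds in two stages.

1. Wait for a birth mark adding $-1$ from $0$. If a trap mark or a copy mark at $0$ comes first, the attempt ends.
2. Otherwise, run the perfect-trap dual from $\{-1\}$ on the negative half-line. The attempt ends if that interval dies.

While an attempt is running, $X_t$ is nonempty. Attempts use only marks that modify nonpositive sites. Given $I$, their durations $\zeta_i$ are therefore independent and identically distributed. By Section 7.1, $\mathbb P(\zeta=\infty)>0$, and $\zeta$ has an exponential moment on the event $\{\zeta<\infty\}$.

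Measure the waiting times $\chi_i$ between attempts by a clock that runs only while $1\in I_t$. They are independent exponential variables of rate $b$. Choose $0<\epsilon<b$ so small that

$$
\frac b{b-\epsilon}\,\mathbb E[e^{\epsilon\zeta};\zeta<\infty]<1.
$$

If exactly $j$ attempts begin and all of them end, then $\ell\le\sum_{i\le j}(\chi_i+\zeta_i)+\chi_{j+1}$. By the exponential Markov inequality, summed over $j$, the conditional probability that all attempts end is at most $Ce^{-\epsilon\ell}$. Hence

$$
E^{\mathcal T}([1,n])\le C\,\mathbb E[e^{-\epsilon\ell};\ I\text{ dies}]. \tag{18}
$$

Now consider

$$
\psi(l,r)=\theta^r\Big(\theta^{-l}+\frac b{\theta\epsilon}\Big).
$$

The generator of $(l,r)$ annihilates $\psi$ when $l\ge2$. At $l=1$ it gives $b\theta^{r-1}$, which is at most $\epsilon\psi$. If $\ell_t$ is the time spent at $l=1$ up to $t$, then $e^{-\epsilon\ell_t}\psi(l_t,r_t)$ is a nonnegative supermartingale. At the death of $I$ we have $l=r+1$, so $\psi\ge1$.

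The expectation in (18) is therefore at most $\psi(1,n)\le C\theta^n$. This proves that $a_n$ is bounded. $\square$

### 7.3 The tail of the profile

Start the dual from $\{x\}$ with $x\ge2$. Let $\tau$ be the first time at which its left end reaches $1$, and let $\tau_0$ be the first time at which $w=0$. The trap has no effect before $\tau$, so the strong Markov property gives

$$
\delta c_x(\infty)=\mathbb E[\theta^{r_\tau}a_{w_\tau};\ \tau<\tau_0].
$$

Here the two ends may be taken as independent free walks defined for all times. Condition on $l$ and change measure with the martingale $\theta^{r_t-x}$. Under the new law $\tilde{\mathbb P}$, both ends step left at rate $K+b$ and right at rate $K$, and

$$
\delta c_x(\infty)=\theta^x\,\tilde{\mathbb E}[a_{w_\tau};\ \tau<\tau_0]. \tag{19}
$$

The length $w$ is now a symmetric simple random walk started at $1$, with total jump rate $2(2K+b)$. Let $\pi_t$ be its transition function. The reflection principle gives

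$$
\tilde{\mathbb P}(\tau_0>t,\ w_t=j)=\pi_t(j-1)-\pi_t(j+1).
$$

Summing over $j$ and applying the local central limit theorem yields

$$
\tilde{\mathbb P}(\tau_0>t)\sim[\pi(2K+b)t]^{-1/2},\qquad
\tilde{\mathbb P}(\tau_0>t,\ w_t\le y)=o(t^{-1/2})\ \text{ if }y=o(\sqrt t). \tag{20}
$$

Put $t_\pm=x/b\pm x^{2/3}$. By Chernoff bounds, outside an event of stretched-exponentially small probability, $\tau\in[t_-,t_+]$ and $w$ moves by less than $x^{2/5}$ from $w_{t_-}$ during that interval. By (20), we may also discard the event $\{\tau_0>t_-,\ w_{t_-}\le2x^{2/5}\}$ at a cost $o(x^{-1/2})$.

On what remains, $\tau<\tau_0$ holds exactly when $\tau_0>t_-$, and then $w_\tau>x^{2/5}$. By Lemma 2, the expectation in (19) equals

$$
a_{\mathcal T}\,\tilde{\mathbb P}(\tau_0>t_-)+o(x^{-1/2}).
$$

Together with (20), this proves (3). $\square$

## 8. Discussion and Conclusion

The depletion tail found in [1] does not depend on the linearity of that model. It persists under coalescence, birth and evaporation at arbitrary rates within cases (I) and (II), and in particular for $A+A\leftrightarrow A$ in two and three dimensions. The reactions determine the norm $\xi$ and the front velocity, while the trap strength enters only the amplitude. The reason is that the dual set conditioned to reach a distant trap keeps returning to a single site, and so behaves as a killed random walk.

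For reversible coalescence on a line, the dual reaches the trap as a long interval whose two ends must avoid each other. This produces the factor $|x|^{-1/2}$. A similar mechanism modifies the Ornstein–Zernike law for finite clusters in planar percolation [13]. At $\mathcal T=\infty$, formula (17) gives $a_n=\rho n$, and this linear growth compensates for the avoidance. Lemma 2 shows that any leakage through the trap removes the compensation.

Several questions remain. The estimates are not uniform as $J$ or $b$ tends to zero, and the long-time tails at fixed $x$ computed in [1] have not been extended to the reacting systems. We have also not treated the chain with $J=0$ and $D>0$, systems with $J=0$ and $\mu>0$, or systems with $b>0$ and $K=\mu=0$.

## Appendix. Green function of a random walk with drift

The following estimate is due to Ney and Spitzer [14]. We include a proof because we use its uniformity in the step distribution.

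Let $p$ be a probability distribution on $\mathbb Z^d$ with mean $m$, and let $Q=\sum_zp(z)zz^{\mathsf T}$. Suppose that

$$
\sum_zp(z)e^{\epsilon|z|}\le C,\qquad p(\pm e_i)\ge\kappa,\qquad |m|\ge\kappa.
$$

Then, for $x=t_0m\in\mathbb Z^d$ and $t_0\to\infty$, uniformly over such $p$,

$$
\sum_{j\ge0}p^{*j}(x)=\frac{1+o(1)}{\sqrt{(2\pi t_0)^{d-1}\det Q\;\,m\cdot Q^{-1}m}}. \tag{A.1}
$$

*Proof.* The sum equals $\int_0^\infty p_t(x)\,dt$, where $p_t=e^{-t}\sum_jt^jp^{*j}/j!$. For real $\nu$ with $|\nu|\le\epsilon/2$,

$$
p_t(x)=\int_{[-\pi,\pi]^d}\frac{d\varphi}{(2\pi)^d}\,
\exp\big\{-(\nu+i\varphi)\cdot x+t[\hat p(\nu+i\varphi)-1]\big\}.
$$

The hypotheses give

$$
\operatorname{Re}\hat p(\nu+i\varphi)-1\le\nu\cdot m+C|\nu|^2-\kappa|\varphi|^2.
$$

Put $y=x-tm$. Optimizing over $\nu$ yields

$$
p_t(x)\le C(1+t)^{-d/2}\exp\big[-\kappa\min(|y|^2/t,\,|y|)\big]. \tag{A.2}
$$

Taking $\nu=0$ and expanding at $\varphi=0$ gives the uniform local limit theorem

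$$
p_t(x)=\frac{e^{-y\cdot Q^{-1}y/2t}+o(1)}{\sqrt{(2\pi t)^d\det Q}}.
$$

By (A.2), the times $t<t_0/2$ contribute $O(e^{-\kappa t_0})$. For the other times, set $t=t_0+w\sqrt{t_0}$. Then (A.2) bounds $t_0^{d/2}p_t(x)$ by $Ce^{-\kappa\min(w^2,|w|)}$. Dominated convergence and a Gaussian integration over $w$ give (A.1). $\square$
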